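\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\E}{E}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On Eliahou numbers and the interior points of a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delgado constructed a four-parameter family of numerical semigroups, all
satisfying Wilf's conjecture, on which the Eliahou number takes each integer
value infinitely often. We give a short proof of this theorem for the whole
family, with the exact Eliahou and Wilf numbers. The elements that matter form
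columns indexed by the lattice points of a triangle. After averaging over the
three rotations of the triangle, each boundary point contributes $0$ to the
Eliahou number and each interior point contributes $-1$. The same points give
Wilf's inequality.
\end{abstract}

\maketitle

\section{Motivation}

Wilf's conjecture~\cite{wilf} says that a certain integer $\W(S)$ is
non-negative for every numerical semigroup~$S$. Eliahou~\cite{eliahou}
introduced a lower bound $\E(S)$ for $\W(S)$ and asked for which semigroups it
is negative. Delgado~\cite{delgado} proved that every integer equals $\E(S)$ for
infinitely many~$S$, and that these can be taken with $\W(S)$ positive and as
large as one wishes. His proof builds a family $S^{(i,j)}(p,\tau)$ in three
stages, counts elements by means of sums of squares, and establishes Wilf's
inequality by expanding $\W(S)$ as a polynomial in the four parameters.

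Two later works are close to ours. Eliahou and Fromentin~\cite{EF} used $B_3$
sets to obtain the values $-\binom n3$ with other semigroups, for which Wilf's
inequality comes from a separate estimate of the number of generators.
Bacher~\cite{bacher} treats a much larger class, containing both constructions,
through Farey intervals. He computes the Eliahou number using the
Chu--Vandermonde identity and summation by parts, and he derives Wilf's
inequality from a lower bound on the order of a group containing a $B_h$ set.

We prove Delgado's theorem for all his semigroups at once, from the definitions
and without evaluating a sum of powers or of binomial coefficients. The argument
rests on the following observation. If $x+y+z=h$, then adding up the numbers
$ax-1$, $ay-1$, $az-1$ that come from non-zero coordinates gives $ah-2$ when
one coordinate vanishes, and $ah-3$ when none does.

The semigroups are Delgado's, and the decomposition into columns is a standard
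device, used in~\cite{delgado,EF,bacher}. The parameter $h$ and the binomial
form $-\binom{h-1}{2}$ of Delgado's value appear in~\cite{bacher}. That paper
also adds columns in pairs to show that $\E(S)\ge0$ when there are two left
primitives, which is the analogue for a segment of what we do for a triangle.
Averaging over lattice points that represent Ap\'ery elements occurs in Zhai's
work~\cite{zhai}. What we add is the three-term count of
Lemma~\ref{lem:rotate} and its use for both the Eliahou and the Wilf number.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} describes
the semigroups and computes their two numbers. Section~\ref{sec:every} chooses
the parameters so as to reach a prescribed integer.

\section{Terminology and two numbers}\label{sec:notation}

We write $\N=\{0,1,2,\dots\}$, and all intervals consist of integers. A
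\emph{numerical semigroup} is a submonoid $S$ of $\N$ with finite complement;
we assume $S\neq\N$. Its \emph{multiplicity} $m$ is its smallest non-zero
element, and its \emph{conductor} $c$ is the smallest integer with
$[c,\infty[\,\subseteq S$. Write $c=qm-\rho$ with $0\le\rho<m$. A non-zero
element is \emph{decomposable} if it is a sum of two non-zero elements of~$S$,
and \emph{primitive} otherwise. Let $P$ be the set of primitives, let
$L=S\cap[0,c[$ be the set of \emph{left elements}, and let
$D_q=[c,c+m[\,\setminus P$. The \emph{Wilf number} and the \emph{Eliahou
number} are
\[
\W(S)=|P||L|-c,\qquad \E(S)=|P\cap L||L|-q|D_q|+\rho .
\]
All primitives are smaller than $c+m$, so $|P|=|P\cap L|+m-|D_q|$. Substituting
this in $\W(S)$ gives Eliahou's identity~\cite{eliahou}
\begin{equation}\label{eq:WE}
\W(S)=\E(S)+(m-|D_q|)(|L|-q).
\end{equation}

\section{The Eliahou number counts interior points}\label{sec:main}

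\subsection{Defining the semigroups}
Fix integers $h\ge2$, $a\ge2$, $\tau\ge0$ and $d\ge h+\tau+3$, and put
\[
m=(h-1)d+2,\qquad g=am-d,\qquad q=ah-2,\qquad c=qm-\tau .
\]
Note that $\tau<d<m<g$ and $m<c$. Let $H$ be the monoid generated by $m$, $g$
and $g+1$. We study the numerical semigroup
\[
S=H\cup[c,\infty[\,,
\]
whose multiplicity is $m$. Lemma~\ref{lem:columns} will show that the letters
$c$ and $q$ also have the meaning given to them in Section~\ref{sec:notation}.

\begin{remark}\label{rem:dictionary}
These are exactly the semigroups $S^{(i,j)}(p,\tau)$ of~\cite{delgado}, where
$p>0$ is even and $i,j,\tau\in\N$. The change of parameters is
\[
h=\frac p2+1,\qquad a=i+2,\qquad d=\frac p2+4+\tau+j,
\]
and it turns $m,g,c$ into the integers called $m^{(i,j)},g^{(i,j)},c^{(i,j)}$
there. The semigroup $S(p,\tau)$ is the case $i=j=0$, and $S(p)=S(p,0)$.
\end{remark}

\subsection{The columns}
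Consider the triangle
\[
T=\{(x,y,z)\in\N^3\mid x+y+z=h\}
\]
and the set $T^\circ$ of its \emph{interior} points, those with no zero
coordinate. Thus $|T|=\binom{h+2}2$ and $|T^\circ|=\binom{h-1}2$. Define
\[
\ell(0)=0,\qquad \ell(x)=ax-1\quad(0<x<h),\qquad \ell(h)=q,
\]
so that $\ell(x)\ge1$ whenever $x\ge1$. The \emph{column} of $v=(x,y,z)\in T$
is the progression of step $m$ that goes from its \emph{base} $b(v)$ to its
\emph{top} $t(v)$, where
\[
b(v)=yg+z(g+1)=(h-x)g+z,\qquad t(v)=b(v)+\ell(x)m .
\]

\begin{example}
For $(h,a,\tau,d)=(3,2,0,6)$ we have $m=14$, $g=22$, $q=4$ and $c=56$. The ten
columns are shown below, with the tops above the line and the left elements
under it. Dots mark the primitives in $[c,c+m[$.
\[
\begin{array}{*{14}{c}}
56&\cdot&58&59&60&\cdot&\cdot&\cdot&64&65&66&67&68&69\\ \hline
42&&44&45&46&&&&50&51&&&&\\
28&&&&&&&&36&37&&&&\\
14&&&&&&&&22&23&&&&\\
0&&&&&&&&&&&&&
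\end{array}
\]
From left to right, the four groups of columns have $x=3,1,2,0$.
\end{example}

\begin{lemma}\label{lem:tops}
The tops are pairwise distinct and lie in $[c,c+m[$. The largest one has $x=0$,
and the element $qm+1$ of this interval is not a top.
\end{lemma}

\begin{proof}
Substituting $g=am-d$ and then $m=(h-1)d+2$, we find
\[
t(x,y,z)-qm=
\begin{cases}
0&\text{if } x=h,\\
(x-1)d+2+z&\text{if } 0<x<h,\\
(h-2)d+4+z&\text{if } x=0.
\end{cases}
\]
For fixed $x$, the coordinate $z$ determines the point and ranges over
$[0,h-x]$, so these values form a run of $h-x+1$ consecutive integers. The runs
come in the order $x=h,1,\dots,h-1,0$ and do not overlap, because each has fewer
than $d$ terms and the one with $x=h-1$ has only two. They skip the value $1$,
and they end at $(h-2)d+h+4\le m-\tau-1$. Since
$[c,c+m[\,=qm+[-\tau,m-\tau-1]$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:columns}
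The conductor of $S$ is $c=qm-\tau$, so that $\rho=\tau$. Moreover,
\[
|P\cap L|=3,\qquad |D_q|=|T|,\qquad |L|=\sum_{(x,y,z)\in T}\ell(x).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tops}, the tops are incongruent modulo $m$, and the column of
$v$ consists of all the elements of $b(v)+m\N$ smaller than $c+m$. If $y+z>h$,
then $yg+z(g+1)\ge hg+g>c+m$, because $hg=t(0,h,0)\ge c$. Hence
$H\cap[0,c+m[$ is the disjoint union of the columns.

If $c-1$ were in $H$, then $c+m-1$ would be the largest top and would not be a
base. This is impossible, as $\ell(0)=0$. So the conductor is $c$, and $L$
consists of the $\ell(x)$ elements under each top.

Since $g+1=b(h-1,0,1)$ and $\ell(h-1)\ge1$, the three generators of $H$ are
smaller than $c$. As $1<d<m$, neither $g$ nor $g+1$ is a multiple of $m$, and
both are smaller than $g+m$. Thus $P\cap L=\{m,g,g+1\}$.

Finally, if an integer smaller than $c+m$ is a sum of two non-zero elements of
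$S$, then both are smaller than $c$, so the sum is in $H$. Conversely, an
element of $H\cap[c,c+m[$ is none of the three generators, so it is
decomposable. Therefore $D_q$ is the set of tops.
\end{proof}

\subsection{The Eliahou number of $S$}

\begin{lemma}\label{lem:rotate}
$3|L|=q|T|-|T^\circ|$.
\end{lemma}

\begin{proof}
Permuting the coordinates preserves $T$, so Lemma~\ref{lem:columns} gives
\[
3|L|=\sum_{(x,y,z)\in T}\bigl(\ell(x)+\ell(y)+\ell(z)\bigr).
\]
The summand is $\ell(h)=q$ at a vertex, $ah-2=q$ at any other boundary point,
and $ah-3=q-1$ at an interior point.
\end{proof}

\begin{theorem}\label{th:E}
We have $\E(S)=\tau-\binom{h-1}{2}$. In the notation of
Remark~\ref{rem:dictionary},
\[
\E\bigl(S^{(i,j)}(p,\tau)\bigr)=\frac p4\Bigl(1-\frac p2\Bigr)+\tau .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:columns} and~\ref{lem:rotate},
$\E(S)=3|L|-q|T|+\tau=\tau-|T^\circ|$.
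\end{proof}

\subsection{The semigroup $S$ satisfies Wilf's conjecture}

\begin{theorem}\label{th:W}
We have
\[
\W(S)=\frac13\bigl(m+3-|T|\bigr)\bigl(q|T|-|T^\circ|\bigr)-c
\ \ge\ m-\binom{h+2}{2}\ >\ 0 .
\]
\end{theorem}

\begin{proof}
The equality is the definition of $\W(S)$, with $|P|=3+m-|T|$ and with $|L|$
given by Lemma~\ref{lem:rotate}. Put $k=m-|T|$. Then $k\ge1$, since $qm+1$ is
not a top. The point $(h,0,0)$ contributes $q$ to $|L|$, while $(h-1,1,0)$ and
each interior point contribute at least $1$. So $|L|-q\ge|T^\circ|+1$, and
\eqref{eq:WE} yields
\[
\W(S)\ge-|T^\circ|+k\bigl(|T^\circ|+1\bigr)\ge k .\qedhere
\]
\end{proof}

The exact value in Theorem~\ref{th:W} is an unexpanded form of Delgado's
polynomial for $\W(S^{(i,j)}(p,\tau))$.

\section{Each integer is attained infinitely often}\label{sec:every}

\begin{corollary}[Delgado]
Let $n$ and $N$ be integers. Infinitely many numerical semigroups $S$ satisfy
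$\E(S)=n$ and $\W(S)>\max\{N,0\}$.
\end{corollary}

\begin{proof}
Choose $h\ge2$ with $\binom{h-1}2\ge-n$, put $\tau=n+\binom{h-1}2$, and take any
$a\ge2$. By Theorem~\ref{th:E}, every $d\ge h+\tau+3$ gives a semigroup with
Eliahou number $n$. These semigroups are distinct, as their multiplicities are
$(h-1)d+2$. By Theorem~\ref{th:W}, their Wilf numbers are positive and tend to
infinity with~$d$.
\end{proof}

\end{document}
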